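\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\tn}[1]{^{\otimes #1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{What glues? A trichotomy for short-depth designs\\ over subgroups of the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when short-depth designs exist for any family of groups that is closed under adding and permuting qudits, and hence for any gate set containing SWAP. At each order $k$ there is a single obstruction: a nontrivial projector whose tensor powers lie in the $k$-th commutant. Without one, a gluing lemma holds and relative-error designs form in logarithmic depth on a line. With one, even additive-error designs need linear depth, whichever gates are used. For circuits of independent random local gates we refine this to a trichotomy: the optimal depth is $\Theta(\log n)$, $\Theta(n)$ or $\Omega(n^2)$. For qubits we list all obstructions and show that gluing at order four implies gluing at every order. The criterion also yields new positive cases. For example, Clifford 3-designs in odd prime dimension $p$ form in logarithmic depth exactly when $p\equiv2\pmod 3$.
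\end{abstract}

\section{Introduction}

Random unitaries underlie benchmarking and shadow tomography, and they are the standard model of scrambling in many-body physics. Sampling them exactly is exponentially expensive. They are therefore replaced by approximate $k$-designs, which reproduce the first $k$ moments of the Haar measure. Local random circuits on $n$ qubits become such designs in depth $O(n)$~\cite{BHH}. Much less is needed: designs on overlapping blocks of logarithmic size \emph{glue} to a design on the whole system, which gives depth $O(\log n)$ even on a line~\cite{SHH,LL}.

Many applications call for randomness over a subgroup, and here the picture is mixed. Grevink et al.~\cite{glue} and West et al.~\cite{nogo} proved linear lower bounds on a line for the orthogonal, symplectic, Clifford and matchgate groups. These bounds persist when gates from outside the group are allowed~\cite{ambient}. The unitaries with a given finite on-site symmetry, on the other hand, do glue~\cite{phases}. Each of these results rests on moment calculations for the group at hand. Grevink et al.\ suggested that there is a dichotomy between gluing and linear depth, and they asked which subgroups support a gluing lemma.

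Here we prove the dichotomy, and answer the question, for all families of groups that are closed under adding and permuting qudits. The groups may be finite or continuous, reducible or irreducible, and nothing needs to be known about their moments. The lower bounds of Ref.~\cite{glue} use a positive factorizing operator in the commutant. We show that such an operator always forces linear depth, and that nothing else can prevent gluing.

\section{Summary of results}

Throughout, the local dimension $q\ge2$ and the order $k$ are fixed. Constants may depend on $q$, $k$ and the family of groups, but not on $n$.

\begin{definition}
A \textbf{tower} is a sequence $G=(G_n)_{n\ge1}$ of closed subgroups $G_n\subset\U(q^n)$ such that $G_n\otimes\one\subset G_{n+1}$ and $G_n$ contains all permutations of the qudits.
\end{definition}

Every gate set containing SWAP generates a tower. The unitary, orthogonal and Clifford groups form towers. So do the groups preserving the bilinear form $\sigma_2\tn n$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. For odd $n$ these are the symplectic groups of Ref.~\cite{glue}.

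Let $\cC_n$ be the commutant of $\{U\tn k:U\in G_n\}$. We call the $k$ copies of one qudit a \emph{site}, and we write $\cM$ for the operators on a site. The \emph{factorizing invariants} are
\[
\cF_k=\{Q\in\cM:\ Q\tn n\in\cC_n\text{ for all }n\}.
\]

\begin{definition}
A \textbf{vacuum} is an orthogonal projector $P\in\cF_k$ with $P\ne0,\one$. The tower is \textbf{rigid} if there is a finite set $\cV\subset\cM$ with $\cC_n=\operatorname{span}\{v\tn n:v\in\cV\}$ for all large $n$. Both notions refer to a given order $k$.
\end{definition}

A \emph{brickwork} is a circuit of independent Haar-random local gates from the tower, placed in any pattern (see Sec.~\ref{sec:concepts}).

\begin{theorem}[Trichotomy]\label{thm:main}
Fix a tower, an order $k\ge2$ and an error $0<\epsilon<1$, either additive or relative. Let $d(n)$ be the least depth of a brickwork on a line that is an $\epsilon$-approximate $k$-design over $G_n$. Exactly one of the following holds.
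\begin{enumerate}
\item \textbf{Gluing.} There is no vacuum. Then a relative-error gluing lemma holds and $d(n)=\Theta(\log n)$.
\item \textbf{Ballistic.} There is a vacuum and the tower is rigid. Then $d(n)=\Theta(n)$.
\item \textbf{Diffusive.} There is a vacuum and the tower is not rigid. Then $d(n)=\Omega(n^2)$.
\end{enumerate}
In cases 2 and 3 the gluing lemma fails even in additive error. In these cases any ensemble of nearest-neighbor circuits on a line, with arbitrary gates and local ancillas, needs depth $(1-o(1))n$ to form such a design.
\end{theorem}

Table~\ref{tab} collects the bounds. We now discuss the cases in turn.

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
Circuits and error & Gluing & Ballistic & Diffusive\\
\midrule
brickworks on a line, either error & $\Theta(\log n)$ & $\Theta(n)$ & $\Omega(n^2)$\\
all unitary circuits on a line, either error & $\Theta(\log n)$ & $\Theta(n)$ & $\Omega(n)$\\
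brickworks in any architecture, relative error & -- & $\Omega(n)$ & --\\
circuits in $G_n$ in any architecture, either error & -- & $\Omega(\log n)$ & --\\
\bottomrule
\end{tabular}
\caption{Depth of $k$-designs for fixed $k\ge2$ and fixed error below $1$. A dash means that no bound is claimed.}\label{tab}
\end{table}

\paragraph{Gluing towers.}
The gluing error decays exponentially in the overlap of the two blocks (Theorem~\ref{thm:glue}). This gives relative-error designs in depth $O(\log(n/\epsilon))$ without ancillas, using only gates from the tower.

\paragraph{Ballistic towers.}
This class contains the orthogonal and symplectic towers for $k\ge2$, whose commutants are spanned by Brauer diagrams. It also contains the qubit Clifford tower for $k\ge4$~\cite{GNW}. For these three examples, Ref.~\cite{glue} proves two bounds on group designs that hold in any architecture: additive error requires extensive lightcones, and relative error requires brickworks of linear depth. Theorem~\ref{thm:any} extends both to the entire class.

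\paragraph{Diffusive towers.}
A tower with infinitely many non-proportional factorizing invariants is diffusive. This includes every tower with a continuous on-site symmetry. The quadratic bound itself assumes no symmetry, only the failure of rigidity.

\paragraph{Qubits.}
For $q=2$ the criterion becomes explicit (Theorem~\ref{thm:qubit}). Up to a single-qubit change of basis, a tower fails to glue exactly when it preserves the state $|0^n\rangle$, is monomial ($k\ge2$), preserves a product bilinear form up to phases ($k\ge2$), or is Clifford ($k\ge4$). A qubit tower glues at all orders if and only if it is semi-universal for a finite on-site symmetry (Corollary~\ref{cor:semi}).

\paragraph{Qudit Clifford groups.}
In odd prime dimension $p$, the Clifford group is irreducible but is not a unitary 3-design. It nevertheless glues at order three when $p\equiv2\pmod3$ (Corollary~\ref{cor:qudit}). Sec.~S2.1 of Ref.~\cite{glue} remarks that the linear lower bounds carry over to qudit Clifford 3-designs. That remark is correct only for the remaining odd primes.

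\paragraph{Outlook.}
Three questions remain open.
\begin{itemize}
\item Matchgates contain only the fermionic SWAP, so they do not form a tower and our theorem does not cover them. Is there a fermionic version?
\item We prove no upper bound for diffusive towers. Is their design depth always polynomial?
\item Our constants come from non-quantitative finiteness arguments. How do they grow with $k$?
\end{itemize}

\paragraph{Related work.}
The idea of perturbing an invariant state to reveal a lightcone comes from Refs.~\cite{SHH,glue,nogo}. Ref.~\cite{ambient} handles gates outside the group by comparing the perturbed and unperturbed experiments, as we do. Its general inequality contains a Haar average that is then evaluated for four groups. For the orthogonal, symplectic and Clifford groups this gives the sharper depth bound $n-1$ at error below $3/4$. We bound the corresponding average for all towers at once, and we prove the converse. We know of no earlier criterion for gluing that is both necessary and sufficient.

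The estimate in our gluing lemma follows Ref.~\cite{SHH}, which Ref.~\cite{phases} extended to finite symmetries. The new step is that the absence of a vacuum supplies all the structure this estimate needs. The encoding of commutants in a polynomial ideal is due to Ivanyos~\cite{Ivanyos}, who used it to decide universality. The geometry of commutants has recently been applied to noisy dynamics~\cite{LM} and to showing that gate sets generate designs~\cite{AG}. Diffusive lower bounds are known for number-conserving circuits~\cite{Hearth}, and our slow mode is a modulated W state, as in Ref.~\cite{GT-W}.

\section{Methods}

We fix the terminology and outline the arguments here. Full statements and proofs are in the Supplementary Information.

\subsection{Notation and concepts}\label{sec:concepts}

The \emph{twirl} of an ensemble is the channel $\Lambda(\rho)=\mathbb E\,U\tn k\rho\,(U^\dagger)\tn k$. We write $\Phi_n$ for the Haar twirl of $G_n$. The ensemble is a design with \emph{additive error} $\epsilon$ if $\|\Lambda-\Phi_n\|_\diamond\le\epsilon$. It has \emph{relative error} $\epsilon$ if
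\[
(1-\epsilon)\Phi_n\preceq\Lambda\preceq(1+\epsilon)\Phi_n,
\]
where $\Lambda\preceq\Lambda'$ means that $\Lambda'-\Lambda$ is completely positive.

For a set $I$ of qudits, $G_I\subset G_n$ is the copy of $G_{|I|}$ acting on $I$, and $\Phi_I$ is its twirl. A \emph{layer} applies independent Haar-random elements of $G_I$ on disjoint connected sets $I$ of at most $r$ qudits. Some qudits may idle. A \emph{brickwork} of depth $d$ is a product of $d$ independent layers, or a mixture of such products. These are the generalized random brickworks of Ref.~\cite{glue}. The constant $r$ is any number for which Lemma~\ref{lem:structure}(i) holds. If the tower is generated by gates on at most $r$ qudits, that value of $r$ works.

\subsection{Lower bounds}

Start from the vacuum $P\tn n$ and make one region maximally mixed. Twirling cannot increase the largest eigenvalue of a state, so counting dimensions shows that many sites must lie outside the vacuum afterwards. The Haar twirl spreads these sites uniformly, because the group contains all permutations. A shallow circuit cannot move them far.

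The quadratic bound uses the fact that $\cF_k$ is the zero set of a polynomial ideal. If the tower is not rigid, the associated projective scheme has a nonzero tangent vector. This vector is a one-site excitation that local twirls can move but cannot remove, so it relaxes by diffusion.

\subsection{Upper bounds}

Without a vacuum, every factorizing invariant is a multiple of a unitary. A tangent vector would exponentiate to a non-unitary invariant, so there is none. It follows that the commutant is spanned by the tensor powers of a finite projective group of unitaries. This group takes over the role that the permutations of the $k$ copies play in Ref.~\cite{SHH}. For any rigid tower, the spanning tensor powers are nearly orthogonal. This gives a constant spectral gap, and hence linear-depth designs for the blocks.

\clearpage
\begin{center}\Large\bfseries Supplementary Information\end{center}
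\setcounter{section}{0}\setcounter{theorem}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thetheorem}{S\arabic{theorem}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Notation and definitions}

Let $D=q^k$ be the dimension of a site. We give $\cM\tn n$ the Hilbert--Schmidt inner product, so that $\Phi_n$ is the orthogonal projector onto $\cC_n$. For superoperators, $\|\cdot\|$ and $\le$ denote the operator norm and operator order on this Hilbert space. We write $|Y)(Z|$ for the map $\rho\mapsto\langle Z,\rho\rangle Y$. The Choi operator is $J(\Lambda)=\sum_{i,j}\Lambda(|i\rangle\langle j|)\otimes|i\rangle\langle j|$, so $J(|Y)(Z|)=Y\otimes\bar Z$.

The following conversions are standard; compare Ref.~\cite{BHH}.

\begin{lemma}\label{lem:errors}
Let $\Lambda$ be a channel and $\Delta=\Lambda-\Phi_n$. In (b) and (c), let $\Lambda$ be the twirl of an ensemble in $G_n$.
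\begin{enumerate}
\item[(a)] Relative error $\epsilon$ implies additive error $\epsilon$.
\item[(b)] $\|\Delta\|^2\le\|\Delta\|_\diamond$.
\item[(c)] The relative error is at most $D^{2n}\|\Delta\|$.
\item[(d)] $\Phi_n\succeq D^{-2n}\,\mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each map $\epsilon\Phi_n\pm\Delta$ is $\epsilon$ times a channel, and $\Delta$ is half their difference.

(b) We have $\Phi_n\Delta=0$, so $\Delta^\dagger\Delta=\Lambda^\dagger\Delta$. Since $\Lambda^\dagger$ is a channel, the spectral radius of this map is at most $\|\Delta\|_\diamond$.

(c), (d) Let the irreducible components of $U\mapsto U\tn k$ have dimensions $d_\lambda$ and multiplicities $m_\lambda$. By Schur orthogonality, the nonzero eigenvalues of $J(\Phi_n)$ are $m_\lambda/d_\lambda\ge D^{-n}$. Its support contains every vectorized $U\tn k$ with $U\in G_n$, and hence the supports of $J(\Delta)$ and $J(\mathrm{id})$. Now use $\|J(\Delta)\|_\infty\le\|J(\Delta)\|_2\le D^n\|\Delta\|$ and $\|J(\mathrm{id})\|_\infty=D^n$.
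\end{proof}

\section{The commutant of a tower}

\subsection{Structure}

Each $\cC_n$ is a unital $*$-algebra. Hence $\cF_k$ is closed under scalar multiples, products, adjoints and limits.

\begin{lemma}\label{lem:structure}
For every tower and every $k\ge1$ the following hold.
\begin{enumerate}
\item[(i)] There is an $r\ge2$ such that, for all $n\ge r$, $\cC_n$ is the common fixed space of the twirls $\Phi_I$ on intervals $I$ of length $r$.
\item[(ii)] If the tower is not rigid, there are orthonormal $v,w\in\cM$ such that $v\in\cF_k$ and, for all $n$,
\begin{equation}\label{eq:W}
\sum_{i=1}^n e_i\in\cC_n,\qquad\text{where } e_i=v\tn{(i-1)}\otimes w\otimes v\tn{(n-i)}.
\end{equation}
\item[(iii)] If there is no vacuum, then every element of $\cF_k$ is a multiple of a unitary, and the tower is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
The tower axioms imply that $\cC_n$ consists of symmetric tensors in $\cM\tn n$ and that $\cC_{n+1}\subset\cC_n\otimes\cM$. A homogeneous polynomial $f$ of degree $n$ on $\cM$ corresponds to a unique symmetric linear functional $\ell_f$ on $\cM\tn n$ with $f(Q)=\ell_f(Q\tn n)$. As in Ref.~\cite{Ivanyos}, let $\cI_n$ consist of those $f$ for which $\ell_f$ vanishes on $\cC_n$. By duality, a symmetric tensor lies in $\cC_n$ exactly when $\cI_n$ annihilates it. On symmetric tensors we have $\ell_{fg}=\ell_f\otimes\ell_g$. Therefore $\cI=\bigoplus_{n\ge1}\cI_n$ is a homogeneous ideal, and its zero set is $\cF_k$.

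(i) By Hilbert's basis theorem, $\cI$ is generated in degrees at most $r$ for some $r\ge2$. For $n\ge r$, the space $\cI_n$ is then spanned by products $fg$ with $f\in\cI_r$. An operator fixed by all the $\Phi_I$ is invariant under adjacent transpositions, so it is symmetric. It also lies in $\cC_r\otimes\cM\tn{(n-r)}$. It is thus annihilated by $\cI_n$ and lies in $\cC_n$. The reverse inclusion holds because $G_I\subset G_n$.

(ii) The derivative of $f$ at $v$ in the direction $w$ is $\ell_f(\sum_ie_i)$. Consider the projective scheme defined by $\cI$. Its Zariski tangent space at a point $[v]$ is therefore the space of all $w$ that satisfy Eq.~\eqref{eq:W} for every $n$, modulo $\mathbb Cv$.

Suppose that no orthonormal pair $v,w$ exists. Then all these tangent spaces vanish. By Nakayama's lemma, the local ring at every closed point is $\mathbb C$, so the scheme is a finite reduced set of points $\{[v]:v\in\cV\}$. Two homogeneous ideals that define the same projective scheme have the same saturation~\cite[Ex.~II.5.10]{Hartshorne}, and so they agree in all large degrees. Hence, for large $n$, $\cI_n$ consists of all forms of degree $n$ that vanish on $\cV$. Taking annihilators gives $\cC_n=\operatorname{span}\{v\tn n:v\in\cV\}$, so the tower is rigid.

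(iii) Let $0\ne Q\in\cF_k$. The powers of $Q^\dagger Q/\|Q\|_\infty^2$ converge to a nonzero projector in $\cF_k$. This projector must be $\one$, so $Q^\dagger Q\propto\one$.

Suppose that the tower is not rigid, and take $v,w$ from (ii). Then $v$ is a multiple of a unitary, and $S=v^\dagger w$ is nonzero and traceless. Multiplying Eq.~\eqref{eq:W} by $(v^\dagger)\tn n$ gives $\sum_iS_i\in\cC_n$, where $S_i$ acts on site $i$. One of $S+S^\dagger$ and $\mathrm i(S-S^\dagger)$ is a nonzero traceless Hermitian operator $H$, and $\sum_iH_i\in\cC_n$ for all $n$. Exponentiating gives $e^H\in\cF_k$. This operator is not a multiple of a unitary, which is a contradiction.
\end{proof}

\subsection{Rigid towers}

For a rigid tower, we take $\cV$ to consist of $N$ pairwise non-proportional unit vectors. Choose $0<\theta<1$ with $|\langle v,v'\rangle|\le\theta$ for all $v\ne v'$ in $\cV$. Set
\[
\eta_n=N\theta^n,\qquad \Gamma_n(v,v')=\langle v,v'\rangle^n,\qquad \Psi_n=\sum_{v\in\cV}|v\tn n)(v\tn n|.
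\]
Fix $n_0\ge r$ such that, for $n\ge n_0$, the $v\tn n$ span $\cC_n$ and $\eta_n\le1/25$. The absolute row sums of $\Gamma_n-\one$ are at most $\eta_n$. The map $\Psi_n$ has range $\cC_n$, and its nonzero eigenvalues are those of $\Gamma_n$. Thus, for $n\ge n_0$,
\begin{equation}\label{eq:frame}
\|\Psi_n-\Phi_n\|\le\eta_n,\qquad \Phi_n\le2\Psi_n .
\end{equation}

The set $\cF_k$ consists exactly of the multiples of elements of $\cV$. Indeed, $\cV\subset\cF_k$ because $\cC_{n+1}\subset\cC_n\otimes\cM$. Conversely, a unit vector $u\in\cF_k$ satisfies $1\le2\sum_v|\langle v,u\rangle|^{2n}$ for all large $n$ by Eq.~\eqref{eq:frame}, so it is proportional to some $v$.

For disjoint sets of sites $A,B,C$, write $AB$ for the union and $v_A$ for the tensor power of $v$ on $A$. Direct multiplication gives
\begin{equation}\label{eq:product}
\Psi_{AB}\Psi_{BC}-\Psi_{ABC}=\sum_{v\ne v'}\langle v,v'\rangle^{|B|}\,|v_Av_Bv'_C)(v_Av'_Bv'_C| .
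\end{equation}

\begin{theorem}\label{thm:linear}
For a rigid tower and $n\ge r$, a brickwork on a line of depth $O(n+\log(1/\epsilon))$ is a design with relative error $\epsilon$.
\end{theorem}

\begin{proof}
We first show that $H=\sum_I(\mathrm{id}-\Phi_I)$, summed over intervals of length $r$, has a constant gap. We use the method of Ref.~\cite{FNW}. Eqs.~\eqref{eq:frame} and \eqref{eq:product} give
\[
\|\Phi_{AB}\Phi_{BC}-\Phi_{ABC}\|\le(N+4)\eta_{|B|}\qquad\text{for }|B|\ge n_0 .
\]
Fix $b\ge n_0$ with $(N+4)\eta_b\le1/4$. For $n\ge2b$, cut the line into at least two intervals $B_j$ with lengths between $b$ and $2b$, and put $h_j=\mathrm{id}-\Phi_{B_jB_{j+1}}$.

By the last display, the nonzero principal angles between the kernels of $h_j$ and $h_{j+1}$ have cosine at most $1/4$. Decomposing the two projectors into blocks of dimension at most two gives
\[
h_jh_{j+1}+h_{j+1}h_j\ge-\tfrac14(h_j+h_{j+1}).
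\]
All other pairs commute, so $(\sum_jh_j)^2\ge\frac12\sum_jh_j$. By Lemma~\ref{lem:structure}(i), the kernel of $\sum_jh_j$ is $\cC_n$. Hence $\sum_jh_j\ge\frac12(\mathrm{id}-\Phi_n)$.

By the same lemma, $h_j$ has the same kernel as the sum of the terms of $H$ supported in $B_jB_{j+1}$. Only finitely many lengths occur, so $h_j$ is at most a fixed constant times that sum. Each term of $H$ is used at most twice. Therefore $H\ge\gamma(\mathrm{id}-\Phi_n)$ for a constant $\gamma>0$. Decreasing $\gamma$ covers $r\le n<2b$ as well.

Each $\Phi_I$ fails to commute with at most $2r$ others. The detectability lemma~\cite{AAV} then states that the product of all the $\Phi_I$, in any order, has norm at most $(1+\gamma/(2r)^2)^{-1/2}$ on $\cC_n^\perp$. One such product is a brickwork of $r$ layers, obtained by sorting the intervals by their left endpoint modulo $r$. Repeat it $O(n+\log(1/\epsilon))$ times and apply Lemma~\ref{lem:errors}(c).
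\end{proof}

\section{Gluing towers}

In this section there is no vacuum. By Lemma~\ref{lem:structure}(iii), the tower is rigid and each $v\in\cV$ equals $Q/\sqrt D$ for a unitary $Q$. Since $\cF_k$ is closed under products and adjoints, the $N$ operators $Q\otimes\bar Q$ form a group.

\subsection{The gluing lemma}

\begin{theorem}\label{thm:glue}
Let $A,B,C$ be disjoint, with $|B|\ge n_0$, and put $\eta=N\theta^{|B|}$. Then
\[
(1-8\eta)\,\Phi_{ABC}\preceq\Phi_{AB}\Phi_{BC}\preceq(1+8\eta)\,\Phi_{ABC}.
\]
\end{theorem}

\begin{proof}
On $m$ sites, the group property gives
\[
J(\Psi_m)=D^{-m}\sum_Q(Q\otimes\bar Q)\tn m=ND^{-m}\,\Pi ,
\]
where $\Pi$ projects onto the vectorized operators that commute with every $Q\tn m$. In particular, $\Psi_m$ is completely positive.

Call a completely positive map \emph{admissible} if its Kraus operators commute with every $Q\tn m$. Equivalently, its Choi operator is supported on $\Pi$. Both $\Psi_m$ and $\Phi_m$ are admissible. The property is preserved by composition and by adding idle sites.

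If $Y$ and $Z$ are tensor products of $m$ elements of $\cV$, then $\|J(|Y)(Z|)\|_\infty=D^{-m}$. Suppose that $\Lambda$ is admissible and that $\Lambda-\Psi_m$ is a linear combination of such maps, with coefficients of total absolute value at most $N\delta$. Then $J(\Lambda-\Psi_m)$ is Hermitian, is supported on $\Pi$, and has norm at most $\delta ND^{-m}$. Hence
\begin{equation}\label{eq:sandwich}
(1-\delta)\Psi_m\preceq\Lambda\preceq(1+\delta)\Psi_m .
\end{equation}

We apply this twice. First, for $m\ge n_0$ we have $\Phi_m=\sum_{v,v'}\Gamma_m^{-1}(v,v')\,|v\tn m)({v'}\tn m|$. The absolute row sums of $\Gamma_m^{-1}-\one$ are at most $\eta_m/(1-\eta_m)\le2\eta_m$. So Eq.~\eqref{eq:sandwich} holds for $\Lambda=\Phi_m$ with $\delta=2\eta_m$. Second, by Eq.~\eqref{eq:product}, it holds on $ABC$ for $\Lambda=\Psi_{AB}\Psi_{BC}$ with $\delta=\eta$. Composing these inequalities gives
\[
\frac{(1-2\eta)^2(1-\eta)}{1+2\eta}\,\Phi_{ABC}\preceq\Phi_{AB}\Phi_{BC}\preceq\frac{(1+2\eta)^2(1+\eta)}{1-2\eta}\,\Phi_{ABC}.
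\]
For $\eta\le1/25$, both prefactors lie within $8\eta$ of $1$.
\end{proof}

\subsection{Design depth}

\begin{corollary}\label{cor:log}
For $n\ge r$ and $0<\epsilon<1$, a brickwork on a line of depth $O(\log(n/\epsilon))$ is a design with relative error $\epsilon$.
\end{corollary}

\begin{proof}
Choose $\xi=O(\log(n/\epsilon))$ with $\xi\ge n_0$ and $8\eta_\xi\le\epsilon/(4n)$. If $n<2\xi$, use Theorem~\ref{thm:linear}. Otherwise we use the two-layer circuit of Ref.~\cite{SHH}. Cut the line into at least two patches with lengths between $\xi$ and $2\xi$, and let block $j$ be the union of patches $j$ and $j+1$. Twirl the odd blocks, and then the even blocks.

The channel formed by blocks $1,\dots,j+1$ arises from the one formed by blocks $1,\dots,j$ by composing with the twirl of block $j+1$, on the left or on the right. The overlap is one patch. We can therefore merge the blocks one at a time with Theorem~\ref{thm:glue}.

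Finally, replace each block by a brickwork of depth $O(\log(n/\epsilon))$ and relative error $\epsilon/(4n)$, using Theorem~\ref{thm:linear}. There are at most $2n$ merges and replacements in total, and $(1\pm\epsilon/(4n))^{2n}$ lies within $\epsilon$ of $1$.
\end{proof}

A standard purity test shows that this depth is optimal at fixed error.

\begin{theorem}\label{thm:loglower}
Let $k\ge2$. Consider any ensemble of circuits on a line, with gates on at most $r$ consecutive qudits and depth $d\le\log_q(n)/(8r)$. Its additive error is $2-o(1)$.
\end{theorem}

\begin{proof}
Take the all-zero input state $\rho$, and let $\ell=\lceil\log_qn\rceil$. Choose $\lfloor n/(2\ell)\rfloor$ intervals of length $\ell$, separated by gaps of length $\ell$. On each interval, measure the swap of the first two copies. Accept if the average of the $\pm1$ outcomes is at least $n^{-1/4}/2$.

For a fixed circuit, the outcomes are independent, because the intervals have disjoint backward lightcones. The mean of each outcome is the purity of the interval. At most $2d$ gates cross its boundary, each of operator Schmidt rank at most $q^r$. The purity is thus at least $q^{-2rd}\ge n^{-1/4}$. By Hoeffding's inequality, the test accepts with probability $1-o(1)$, uniformly over circuits.

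In the maximally mixed state, the outcomes are independent with mean $q^{-\ell}\le1/n$, so the test accepts with probability $o(1)$. The same holds for $\Phi_n(\rho)$, because Eq.~\eqref{eq:sandwich} gives $\Phi_n(\rho)\le2\Psi_n(\rho)\le2ND^{-n}\one$.
\end{proof}

\section{Towers with a vacuum}

\subsection{Preliminaries}

Let $P$ be a vacuum of rank $R$. Put $\omega=P/R$ and $\kappa=\ln(D/R)>0$. Measure $\{P,\one-P\}$ on every site, and call a site a \emph{defect} if the outcome is $\one-P$. The projector $E_s$ onto at most $s$ defects satisfies
\begin{equation}\label{eq:rank}
\rank E_s\le R^n\sum_{j\le s}\binom nj(D-1)^j\le R^n(nD)^s .
\end{equation}

\subsection{A linear bound for all circuits}

\begin{theorem}\label{thm:vacuum}
Let $A$ and $B$ be disjoint sets of $a$ sites each. Let $\Lambda$ be any channel whose output on $B$ does not depend on its input on $A$. Then
\[
\|\Lambda-\Phi_n\|_\diamond\ge1-\delta,\qquad \delta=e^{-\kappa a/2}+\exp\Big(-\frac{\kappa a^2}{2n\ln(nD)}\Big).
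\]
If $\Lambda$ is the twirl of an ensemble in $G_n$, the bound improves to $2(1-\delta)$.
\end{theorem}

\begin{proof}
Let $\rho_0=\omega\tn n$. Let $\rho_1$ be maximally mixed on $A$ and equal to $\omega$ on all other sites. For a state $\rho$, write $p(\rho)$ for the probability of finding no defect in $B$. Since $\rho_0$ is invariant, $p(\Phi_n\rho_0)=1$.

The map $\Phi_n$ is an average of unitary conjugations, so $\|\Phi_n\rho_1\|_\infty\le\|\rho_1\|_\infty=e^{-\kappa a}R^{-n}$. Take $s=\lfloor\kappa a/(2\ln(nD))\rfloor$. By Eq.~\eqref{eq:rank}, the state $\Phi_n\rho_1$ has at most $s$ defects with probability at most $e^{-\kappa a/2}$.

This state is also permutation invariant. Given that it has $j$ defects, their positions are uniformly random, and they avoid $B$ with probability at most $(1-a/n)^j$. Hence
\[
p(\Phi_n\rho_1)\le e^{-\kappa a/2}+e^{-(s+1)a/n}\le\delta .
\]

By assumption, $p(\Lambda\rho_0)=p(\Lambda\rho_1)$. Each of these differs from its Haar value by at most $\frac12\|\Lambda-\Phi_n\|_\diamond$, which gives the first claim. For an ensemble in $G_n$, both probabilities equal $1$, which gives the second.
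\end{proof}

Let $A$ and $B$ be the first and last $a=\lceil\sqrt n\ln n\rceil$ sites of a line. Then $\delta\to0$. The hypothesis holds for all nearest-neighbor circuits of depth at most $n-2a$, also with local ancillas that are discarded at the end. Any fixed additive error below $1$ therefore requires depth $(1-o(1))n$. For gates on $r$ consecutive qudits, the required depth is divided by $r-1$.

The theorem also rules out gluing. The output of $\Phi_{AB}\Phi_{BC}$ on $C$ does not depend on the input on $A$. For $|A|=|B|=|C|\to\infty$, its diamond distance from $\Phi_{ABC}$ thus tends to $2$.

\subsection{Ballistic towers in any architecture}

\begin{theorem}\label{thm:any}
For a rigid tower with a vacuum, there is a $c>0$ such that the following hold in any architecture.
\begin{enumerate}
\item Suppose that for every unitary in an ensemble in $G_n$, the lightcone of the first qudit has at most $cn$ qudits. Then the additive error is at least $2-e^{-\Omega(n)}$.
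\item A brickwork with constant relative error has depth $\Omega(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho=\frac{\one-P}{D-R}\otimes\omega\tn{(n-1)}$. One element $v_0\in\cV$ is proportional to $P$, and $\rho$ is orthogonal to $v_0\tn n$. For every other $v\in\cV$ we have $|\langle v\tn n,\rho\rangle|\le\theta^{n-1}\|\rho\|_2$. By Eq.~\eqref{eq:frame},
\begin{equation}\label{eq:small}
\|\Phi_n\rho\|_2^2=\langle\rho,\Phi_n\rho\rangle\le2N\theta^{2n-2}\|\rho\|_2^2 .
\end{equation}

1. Outside the lightcone, the output for $\rho$ agrees with the output for the invariant state $\omega\tn n$. So the ensemble always produces at most $s=\lfloor cn\rfloor$ defects. For the Haar twirl, we combine the Cauchy--Schwarz inequality with Eqs.~\eqref{eq:rank} and \eqref{eq:small} and with $\|\rho\|_2^2\le R^{1-n}$. This gives
\[
\big(\tr[E_s\Phi_n(\rho)]\big)^2\le2NR\,\theta^{2n-2}\sum_{j\le cn}\binom njD^j ,
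\]
which is exponentially small if $c$ is small enough.

2. Twirls that avoid the first site fix $\rho$. Each layer contains at most one other twirl, and by Lemma~\ref{lem:errors}(d) that twirl dominates $D^{-2r}\,\mathrm{id}$. A brickwork of depth $d$ therefore satisfies $\Lambda(\rho)\ge D^{-2rd}\rho$. If its relative error is $\epsilon$, Eq.~\eqref{eq:small} gives $D^{-2rd}\le2(1+\epsilon)N\theta^{2n-2}$. Hence $d=\Omega(n)$.
\end{proof}

Rigidity cannot be dropped from the first statement. The qudit permutations form a diffusive tower, and each of them has depth at most two with all-to-all connectivity.

\subsection{Diffusive towers}

\begin{theorem}\label{thm:diffusive}
If the tower is not rigid, a brickwork on a line with additive error $\epsilon<1$ has depth
\[
d\ge(1-\sqrt\epsilon)^2\,\frac{n^2-1}{r^2-1}.
\]
\end{theorem}

\begin{proof}
Take the orthonormal vectors $e_i$ from Lemma~\ref{lem:structure}(ii), and set
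\[
\psi=\sum_{i=1}^n\Big(i-\frac{n+1}2\Big)e_i,\qquad\|\psi\|_2^2=\frac{n(n^2-1)}{12}.
\]
The average of $\psi$ over permutations of the sites is zero, so $\Phi_n\psi=0$.

Let $I$ be an interval of length at most $r$ with midpoint $i_0$. The projector $\Phi_I$ fixes $e_i$ for $i\notin I$, and it fixes $\sum_{i\in I}e_i$. It therefore fixes $\psi-\sum_{i\in I}(i-i_0)e_i$, and
\[
\|\psi-\Phi_I\psi\|_2^2\le\sum_{i\in I}(i-i_0)^2\le|I|\,\frac{r^2-1}{12}.
\]

These errors add up as in the quantum union bound~\cite{Gao}. For any $\phi$, the vector $\psi-\Phi_I\phi$ is the orthogonal sum of $\psi-\Phi_I\psi$ and $\Phi_I(\psi-\phi)$. Hence
\[
\|\psi-\Phi_I\phi\|_2^2\le\|\psi-\Phi_I\psi\|_2^2+\|\psi-\phi\|_2^2 .
\]
Induction over the gates gives $\|\psi-\Lambda\psi\|_2^2\le dn(r^2-1)/12$ for a product of $d$ layers. By convexity, the same holds for mixtures. On the other hand, Lemma~\ref{lem:errors}(b) gives $\|\Lambda\psi\|_2\le\sqrt\epsilon\,\|\psi\|_2$, so $\|\psi-\Lambda\psi\|_2\ge(1-\sqrt\epsilon)\|\psi\|_2$. Comparing the two bounds proves the claim.
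\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:errors}(a), it suffices to prove the upper bounds in relative error and the lower bounds in additive error. Case 1 follows from Theorem~\ref{thm:glue}, Corollary~\ref{cor:log} and Theorem~\ref{thm:loglower}. Case 2 follows from Theorems~\ref{thm:linear} and \ref{thm:vacuum}. Case 3 is Theorem~\ref{thm:diffusive}. The two closing claims were derived after Theorem~\ref{thm:vacuum}.
\end{proof}

\section{Qubit towers}

\subsection{Preliminaries}

Let $q=2$. A \emph{change of basis} conjugates every $G_n$ by $V\tn n$, for one single-qubit unitary $V$. Each $U\in G_n$ acts on the Hermitian Pauli strings $W$ by conjugation, through a real orthogonal matrix $O_U$.

Factorizing invariants remain factorizing invariants when we permute the copies, add a copy carrying $\one$, or trace out a copy. Identify a real tensor $T\in(\mathbb R^3)\tn s$ with the operator $\sum T_{a_1\dots a_s}\sigma_{a_1}\otimes\dots\otimes\sigma_{a_s}$, and write $|T|$ for its Euclidean norm. Define
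\[
\cT_s=\{T\in(\mathbb R^3)\tn s:\ \one+T\in\cF_s\}.
\]
The union of these sets is closed under permuting indices. It is also closed under contracting two tensors along one or more pairs of indices, provided some index remains. To see this, let $\one+T$ and $\one+T'$ overlap on the contracted copies, multiply them, and take the normalized trace over those copies. The cross terms vanish because Pauli matrices are traceless.

\begin{lemma}\label{lem:clifford}
Suppose there is no vacuum at order two. Then $\cT_1=\{0\}$, and every nonzero $T\in\cT_s$ has $|T|^2=3$. If $\cT_s\ne\{0\}$ for some $s\ge3$, then the tower consists of Clifford unitaries after a change of basis.
\end{lemma}

\begin{proof}
For $s\le2$ and $T\in\cT_s$, Lemma~\ref{lem:structure}(iii) shows that $(\one+T)^2$ is a scalar. For $s=1$ this forces $T=0$. For $s=2$, separate rotations of the two copies bring $T$ to the form $\sum_it_i\,\sigma_i\otimes\sigma_i$. The condition then reads $t_1=t_2t_3$, and cyclically. So either all $t_i$ vanish or all $|t_i|=1$. Thus every nonzero element of $\cT_2$ is an orthogonal matrix.

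Let $0\ne T\in\cT_s$. Flatten $T$ to a matrix $L$ by splitting its indices into two nonempty groups. All powers of $LL^\top$ are nonzero contractions. With a single row index, $LL^\top$ is positive and orthogonal, so $LL^\top=\one$ and $|T|^2=3$. For a general flattening, apply this conclusion to $(LL^\top)^j$. We get $\tr[(LL^\top)^{2j}]=3$ for all $j\ge1$. Hence $LL^\top$ is always a projector of rank three.

Now let $s\ge3$. Write $T$ as a family of $3\times3$ matrices $T_\alpha$, where $\alpha$ collects the last $s-2$ indices. Let $\mathcal A$ be the span of the matrices $T_\alpha T_\beta^\top$. It is closed under transposition and contains $\sum_\alpha T_\alpha T_\alpha^\top=\one$. It is the column space of a flattened contraction. So it has dimension three, and the projector onto it belongs to $\cT_4$. The span of the matrices $T_\alpha T_\beta^\top T_\gamma T_\delta^\top$ contains $\mathcal A$ and has dimension three for the same reason. Therefore $\mathcal A$ is an algebra.

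The complexification of $\mathcal A$ is a three-dimensional $*$-algebra of $3\times3$ matrices. It is thus commutative and is spanned by the projectors $u_iu_i^\dagger$, for an orthonormal basis $u_1,u_2,u_3$ of $\mathbb C^3$. Permuting the indices of the projector onto $\mathcal A$ gives
\[
\sum_iu_i\otimes u_i\otimes\bar u_i\otimes\bar u_i\in\cT_4,\qquad \sum_iu_i\otimes\bar u_i\otimes u_i\otimes\bar u_i\in\cT_4 .
\]
Contracting the first three indices of these two tensors gives $\sum_i(u_i^\top u_i)\,\bar u_i\otimes\bar u_i\in\cT_2$. Complex conjugation permutes the three lines $\mathbb Cu_i$. If it exchanged two of them, then $u_i^\top u_i$ would vanish for exactly those two. The contraction would then have rank one, which is impossible. So the $u_i$ can be chosen real.

After a change of basis we therefore have $\one+\sum_i\sigma_i\tn4\in\cF_4$. This means that $\sum_WW\tn4$ is invariant, so the fourth powers of the entries of $O_U$ sum to $4^n$. An orthogonal $4^n\times4^n$ matrix with this property is a signed permutation. Hence $U$ is Clifford.
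\end{proof}

\subsection{All obstructions to gluing}

\begin{theorem}\label{thm:qubit}
A qubit tower has a vacuum at order $k$ if and only if, after a change of basis, one of the following holds for all $n$ and all $U\in G_n$.
\begin{enumerate}
\item[(a)] $|0^n\rangle$ is an eigenvector of $U$.
\item[(b)] $k\ge2$, and $U$ is a permutation matrix times a diagonal matrix.
\item[(c)] $k\ge2$, and $Ug\tn nU^\top\propto g\tn n$ for a fixed single-qubit unitary $g$.
\item[(d)] $k\ge4$, and $U$ is Clifford.
\end{enumerate}
\end{theorem}

\begin{proof}
In the four cases, a vacuum is given by $|0\rangle\langle0|$, by $\frac12(\one+\sigma_3\tn2)$, by the projector onto the vectorization of $g$, and by $\frac14(\one+\sum_i\sigma_i\tn4)$, each padded with identities.

Conversely, let $s\le k$ be the least order with a vacuum $P$. The partial traces of $P$ are positive factorizing invariants of lower order, so they are scalars by Lemma~\ref{lem:structure}(iii). Thus $P\propto\one+T$ with $0\ne T\in\cT_s$. If $s=1$, we are in case (a).

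If $s=2$, then up to separate rotations of the two copies, $P$ is a sum of one, two or three Bell projectors. The singular values of $T$ are $(1,1,1)$, $(1,0,0)$ or $(\frac13,\frac13,\frac13)$, respectively.
\begin{itemize}
\item In the first case, $P$ projects onto a maximally entangled state, which gives (c).
\item In the second case, $TT^\top\in\cT_2$ gives $\one+\sigma_3\tn2\in\cF_2$ after a change of basis. So $U\tn2$ preserves the span of the vectors $|x\rangle|x\rangle$. Each $U|x\rangle$ then has a single nonzero entry, which gives (b).
\item In the third case, $TT^\top\in\cT_2$ shows that $\sum_W9^{-\mathrm{wt}(W)}W\tn2$ is invariant, where $\mathrm{wt}$ is the Pauli weight. So $O_U$ commutes with $\operatorname{diag}(9^{-\mathrm{wt}(W)})$, and hence with $\operatorname{diag}((-1)^{\mathrm{wt}(W)})$. The singlet projector $\frac14(\one-\sum_i\sigma_i\tn2)$ is then a vacuum, which gives (c).
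\end{itemize}

If $s\ge3$, the tower is Clifford after a change of basis, by Lemma~\ref{lem:clifford}. It remains to exclude $s=3$. In that case, transposing the operator $T$ and conjugating by $\sigma_2\tn3$ maps it to $-T$, so its spectrum is symmetric. Then $\one+T\ge0$ gives $|T|^2=\tr(T^2)/8\le1$. This contradicts $|T|^2=3$.
\end{proof}

\subsection{Gluing at all orders}

For a finite group $K\subset\SU(2)$ containing $-\one$, the unitaries that commute with $g\tn n$ for all $g\in K$ form a group $\mathcal U_n=\prod_\lambda\U(m_\lambda)$. Here the $m_\lambda$ are the nonzero multiplicities of the irreducible representations of $K$. Since $|\tr g|<2$ for $g\ne\pm\one$, the character formula gives $m_\lambda=\Theta(2^n)$. Following the terminology of Ref.~\cite{LHM}, we call the tower \emph{semi-universal} for $K$ if $G_n\supset\prod_\lambda\SU(m_\lambda)$ for all large $n$.

We use a theorem of Guralnick and Tiep~\cite[Thm.~1.4]{GT}, in the compact form given in Ref.~\cite{Ivanyos}. It states that a closed subgroup of $\U(m)$, $m\ge5$, with the same Haar average of $|\tr U|^8$ as $\U(m)$ contains $\SU(m)$. Ref.~\cite{glue} anticipated that their work would be relevant here.

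\begin{corollary}\label{cor:semi}
For a qubit tower the following are equivalent: it glues at order four; it glues at every order; it is semi-universal for a finite group $K$.
\end{corollary}

\begin{proof}
The first two statements are equivalent by Theorem~\ref{thm:qubit}.

Suppose the tower is semi-universal. The irreducible components of the $k$-th tensor power of $\prod_\lambda\SU(m_\lambda)$ are tensor products of Schur modules of total degree $k$, so they have dimension $\Omega(2^{nk})$. A vacuum would give a nonzero invariant subspace of dimension at most $(2^k-1)^n$. Hence there is no vacuum at any order.

Now suppose the tower glues at every order. It is not Clifford in any basis, so Lemma~\ref{lem:clifford} gives $\cT_s=\{0\}$ for $s\ne2$. Let $K$ be the group of all $g\in\SU(2)$ with $Ug\tn nU^\dagger=\chi_g(U)\,g\tn n$ for all $n$ and $U\in G_n$, where $\chi_g(U)$ is a phase. We have $g\otimes g^\dagger\in\cF_2$, so $K$ is finite by rigidity.

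Vectorize a nonzero $Q\in\cF_4$ to a pure state on four output and four input qubits. Its marginal on any $s$ qubits lies in $\cF_s$ after the input qubits are transposed. Choose a minimal set of qubits whose marginal is not maximally mixed. This marginal gives a nonzero $T\in\cT_s$, so $s=2$ and $|T|^2=3$. Its purity is $(1+|T|^2)/4=1$, so it is a maximally entangled pure state. It joins an input to an output, since otherwise it would give a vacuum. Hence it is the vectorization of some $g\in K$. Splitting off this pair and repeating shows that $Q$ is proportional to a permutation of the copies times $g_1\otimes\dots\otimes g_4$, with all $g_i\in K$.

Let $H_n=G_n\cap\,\mathcal U_n$, the common kernel of the $\chi_g$. The quotient $G_n/H_n$ is finite and abelian, and the $\chi_g$ are all of its characters. The fourth commutant of $H_n$ splits into eigenspaces of this quotient. The eigenspace of $\chi_g$ is $(g\otimes\one\tn3)\tn n\,\cC_n$. By rigidity and the form of $\cF_4$, it lies in the fourth commutant of $\mathcal U_n$ for large $n$. So $H_n$ and $\mathcal U_n$ have the same twirls at order four, and hence also at order two.

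By the theorem of Guralnick and Tiep, the image of $H_n$ in each $\U(m_\lambda)$ contains $\SU(m_\lambda)$. Equality at order two implies that the conjugation actions of $H_n$ and $\mathcal U_n$ on operators have the same invariant subspaces. The Lie algebra $\mathfrak h$ of $H_n$ is therefore an ideal of $\bigoplus_\lambda\mathfrak u(m_\lambda)$. It thus contains $[\mathfrak h,\mathfrak{su}(m_\lambda)]=\mathfrak{su}(m_\lambda)$ for every $\lambda$.
\end{proof}

\section{Qudit Clifford groups}

Let $q=p$ be an odd prime. We use the following result~\cite[Thm.~4.3]{GNW}. For $n\ge k-1$, the Clifford commutant is spanned by the $n$-th tensor powers of the operators $Q_L=\sum_{(x,y)\in L}|x\rangle\langle y|$. Here $L\subset\mathbb Z_p^k\oplus\mathbb Z_p^k$ runs over the $k$-dimensional subspaces that contain the all-ones vector $(\mathbf 1,\mathbf 1)$ and satisfy $x\cdot x=y\cdot y$ for all $(x,y)\in L$. In particular, the Clifford tower is rigid.

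\begin{corollary}\label{cor:qudit}
At fixed error below $1$, the optimal depth of Clifford 3-designs on a line is $\Theta(\log n)$ if $p\equiv2\pmod3$, and $\Theta(n)$ otherwise.
\end{corollary}

\begin{proof}
Consider the equations $x\cdot x=x\cdot\mathbf 1=0$ in $\mathbb Z_p^3$. They reduce to $x_1^2+x_1x_2+x_2^2=0$, which has a nonzero solution exactly when $p\not\equiv2\pmod3$. This case distinction also appears in Refs.~\cite{GNW,ZMY}.

If $x$ is a nonzero solution, take $L=\{(y+ax,y):y\cdot x=0,\ a\in\mathbb Z_p\}$. Then $Q_L/p$ is a projector of rank $p$, so it is a vacuum and the tower is ballistic.

Suppose there is no nonzero solution. If $(x,0)\in L$, then also $(x+\mathbf 1,\mathbf 1)\in L$. This gives $x\cdot x=x\cdot\mathbf 1=0$, and so $x=0$. The same holds for vectors $(0,y)$. Every $L$ is thus the graph of an invertible map, and every $Q_L$ is unitary. The set $\cF_3$ consists of the multiples of the $Q_L$, so there is no vacuum. Theorem~\ref{thm:main} gives the claim in both cases.
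\end{proof}

\end{document}
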